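# A short proof of the limit theorems for the attractive mean-field monomer–dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberici, Contucci, Fedele and Mingione determined the limit laws of the number of monomers in the attractive monomer–dimer model on the complete graph. They proved a law of large numbers, a central limit theorem, a quartic law at the critical point, and a formula for the weights of the two phases on the coexistence curve. We derive all of these, with their constants, from Stirling's formula and one application of dominated convergence. The facts needed about the phase diagram are proved along the way. We also show that the monomer phase has the larger weight at every point of the coexistence curve, as those authors observed numerically.

## 1. Introduction

### The theorem

Fix $h\in\mathbb R$ and $J\ge0$. A matching $D$ of the complete graph on $N$ vertices leaves $S_N=N-2|D|$ vertices uncovered; these are the monomers. The model gives $D$ a probability proportional to

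$$N^{-|D|}\exp\big((h-J)S_N+JS_N^2/N\big).$$

Following [1], define on $\mathbb R$ the smooth functions

$$g(y)=\frac{e^y}{2}\big(\sqrt{e^{2y}+4}-e^y\big),\qquad p^{(0)}(y)=-\frac{1-g(y)}2-\frac12\log(1-g(y)),$$

$$\tilde p(z)=-Jz^2+p^{(0)}(2Jz+h-J).$$

The critical values are

$$m_c=2-\sqrt2,\qquad J_c=\frac{3+2\sqrt2}{4},\qquad h_c=\frac12\log(2\sqrt2-2)-\frac14 .$$

For $J>0$, the function $\tilde p$ has a unique global maximizer $m^*$ unless $(h,J)$ lies on the *coexistence curve* $\gamma=\{(\gamma(J),J):J>J_c\}$. On $\gamma$ it has exactly two, $m_1<m_2$. This is due to [2] and is reproved below.

The following statement collects all the limit theorems of [1]. The arrow $\Rightarrow$ denotes convergence in law as $N\to\infty$.

**Theorem 1** (Alberici–Contucci–Fedele–Mingione). *In (a)–(d), let $J>0$.*

**(a)** *Off $\gamma$, $\;S_N/N\Rightarrow\delta_{m^*}$.*

**(b)** *On $\gamma$, $\;S_N/N\Rightarrow\rho_1\delta_{m_1}+\rho_2\delta_{m_2}$, where*
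$$\rho_l=\frac{b_l}{b_1+b_2},\qquad b_l=\big(-\tilde p''(m_l)(2-m_l)\big)^{-1/2}.$$

**(c)** *Off $\gamma\cup\{(h_c,J_c)\}$, we have $\lambda:=\tilde p''(m^*)<0$ and*
$$\frac{S_N-Nm^*}{N^{1/2}}\Rightarrow\mathcal N(0,\sigma^2),\qquad \sigma^2=-\frac1\lambda-\frac1{2J}>0 .$$

**(d)** *At $(h_c,J_c)$, we have $m^*=m_c$ and $\lambda_c:=\tilde p^{(4)}(m_c)<0$, and $(S_N-Nm_c)/N^{3/4}$ converges to the law with density proportional to $\exp(\lambda_ct^4/24)$.*

**(e)** *For $J=0$, $\;S_N/N\Rightarrow\delta_{g(h)}$ and $(S_N-Ng(h))/N^{1/2}\Rightarrow\mathcal N(0,g'(h))$.*

### Earlier proofs

The original proof [1], surveyed in [3], first treats $J=0$ using a Gaussian representation of the partition function and a Laplace theorem for $N$-dependent integrands. It obtains convergence of the derivatives of the pressure from the Heilmann–Lieb theorem on zeros [4] and Vitali's theorem. It then reaches $J>0$ by the Gaussian convolution method of Ellis and Newman [5], a second Laplace analysis, and a deconvolution.

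Chen [6] reproved (a), (c) and (d) by Stein's method, using a theorem of Chatterjee and Shao [7]. He also obtained Berry–Esseen bounds, and conditional central limit theorems on $\gamma$. His proof needs an exchangeable pair, its conditional moments, and separate concentration and moment bounds. It does not derive the weights in (b). Finer error estimates by Stein's method appear in [8, 9]. Both [1] and [6] import the phase diagram from [2].

For spin models, Laplace's method is often applied directly to the law of the magnetization; see for example [10]. The closest general result is that of Can and Röllin [11]. Under four hypotheses on a law on $\{0,\dots,n\}$, they obtain phase weights from a Laplace estimate and a concentration bound, and fluctuations with rates from Stein's method. To use it here, one would have to remove the parity constraint on $S_N$, check the hypotheses (which include the structure of the maximizers), and convert the constants.

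### What is new

Section 2 is a complete proof of Theorem 1 that uses no previous result on the model and no general limit theorem. Its starting point is classical: count the matchings and apply Laplace's method to the resulting sum. The count is used in [2] to compute the pressure at $J=0$, and the corresponding rate function is recorded in [1]. Three observations make the argument short.

1. The exponent $f$ in the exact law of $S_N/N$ has a strictly concave second derivative. This classifies its maximizers in a few lines.
2. One integrable bound holds on the whole range belonging to a phase, including the endpoints where Stirling's approximation fails. A single limit therefore gives (a)–(e), with no separate concentration estimate.
3. The exact identity $\tilde p\big(x-f'(x)/(2J)\big)=f(x)-f'(x)^2/(4J)$ gives all the constants without differentiating $\tilde p$.

The proof gives no rates of convergence, and Theorem 1 asserts none. Section 3 is not needed for Theorem 1. It records a local limit theorem and proves that $\rho_1<\rho_2$ on all of $\gamma$. This inequality was observed numerically in [1], and I know of no earlier proof.

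## 2. Proof of Theorem 1

### Step 1. The exact law

Let $r(n)=n^ne^{-n}/n!$, with $0^0=1$. Then $0<r(n)\le1$, and Stirling's formula says that $r(n)\sim(2\pi n)^{-1/2}$.

There are $N!/(s!\,d!\,2^d)$ matchings with $d$ edges and $s=N-2d$ monomers. Put $x=s/N$, so that $d=N(1-x)/2$ and $x$ ranges over $\Lambda_N=[0,1]\cap(1+\frac2N\mathbb Z)$. By the definition of $r$,

$$\frac1{s!\,d!\,(2N)^d}=\Big(\frac eN\Big)^N r(s)\,r(d)\,e^{-d}\,x^{-s}(1-x)^{-d}.$$

Hence $\mathbb P(S_N=Nx)$ is proportional, as a function of $x\in\Lambda_N$, to

$$w_N(x)=A_N(x)\,e^{N(f(x)-\max f)},$$

where $A_N(x)=\sqrt2\,\pi N\,r(s)\,r(d)$ and

$$f(x)=Jx^2+(h-J)x-x\log x-\frac{1-x}2\big(1+\log(1-x)\big).$$

With $0\log0=0$, the function $f$ is continuous on $[0,1]$. The two properties of $r$ give

$$A_N\le5N,\qquad A_N(x)\to\frac1{\sqrt{x(1-x)}}\ \text{ uniformly on compact subsets of }(0,1).\tag{1}$$

### Step 2. The maximizers of $f$

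Let $u(x)=\log\big(x/\sqrt{1-x}\big)$. On $(0,1)$,

$$f'(x)=2Jx+h-J-u(x),\qquad u'(x)=\frac1x+\frac1{2(1-x)}=\frac{2-x}{2x(1-x)}.\tag{2}$$

Since $f'(0+)=+\infty$ and $f'(1-)=-\infty$, every maximizer of $f$ is an interior stationary point.

The function $u'$ tends to $+\infty$ at both ends. It is strictly convex, because $u'''=2x^{-3}+(1-x)^{-3}>0$. Its minimum is attained where $x^2=2(1-x)^2$, that is, at $m_c$. Substitution gives

$$u'(m_c)=2J_c,\qquad u(m_c)=2J_cm_c+h_c-J_c .$$

*Case $J\le J_c$.* Here $f''=2J-u'$ is negative, except at $x=m_c$ when $J=J_c$. So $f$ is strictly concave and has one maximizer $m$. We have $f''(m)<0$ unless $J=J_c$ and $m=m_c$, that is, unless $(h,J)=(h_c,J_c)$. At that point

$$f'(m_c)=f''(m_c)=f'''(m_c)=0,\qquad f^{(4)}(m_c)=-u'''(m_c)<0 .$$

*Case $J>J_c$.* Here $f''>0$ on an interval $(\alpha,\beta)\ni m_c$ that does not depend on $h$, and $f''<0$ outside $[\alpha,\beta]$. By strict convexity, a stationary point in $[\alpha,\beta]$ is the strict minimum of $f$ on that interval, so it is not a maximizer. Thus $f$ has at most one maximizer in each of $(0,\alpha)$ and $(\beta,1)$, none elsewhere, and $f''<0$ at each.

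There are two maximizers exactly when $\max_{[\beta,1]}f-\max_{[0,\alpha]}f=0$. This difference is continuous in $h$, and it grows by at least $(\beta-\alpha)\varepsilon$ when $h$ grows by $\varepsilon$. So it vanishes for exactly one value $h=\gamma(J)$.

### Step 3. One limit

Let $m$ be a maximizer of $f$. Let $k\in\{2,4\}$ be the order of the first nonzero derivative of $f$ at $m$, and put $a=-f^{(k)}(m)>0$.

If $m$ is the only maximizer, set $I=[0,1]$. Otherwise let $I$ be whichever of $[0,m_c]$ and $[m_c,1]$ contains $m$. These two intervals partition $\Lambda_N$, since $m_c$ is irrational. In both cases $m$ is interior to $I$ and is the only maximizer in $I$.

**Lemma 2.** *Let $\eta_N=2N^{1/k-1}$. For every bounded continuous $\psi$,*

$$\eta_N\sum_{x\in\Lambda_N\cap I}w_N(x)\,\psi\big(N^{1/k}(x-m)\big)\;\longrightarrow\;\frac1{\sqrt{m(1-m)}}\int_{\mathbb R}e^{-a\tau^k/k!}\,\psi(\tau)\,d\tau .\tag{3}$$

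*Proof.* Define

$$q(x)=\frac{f(m)-f(x)}{(x-m)^k}\quad(x\ne m),\qquad q(m)=\frac a{k!}.$$

This function is positive on the compact interval $I$, and it is continuous by Taylor's formula. So $q\ge c>0$ on $I$. Writing $t=N^{1/k}(x-m)$, we have exactly

$$w_N(x)=A_N(x)\,e^{-q(x)t^k}.\tag{4}$$

Fix $\delta>0$ with $[m-\delta,m+\delta]\subset(0,1)$. By (1), $A_N$ is bounded on this interval uniformly in $N$. Outside it, $A_N\le5N\le5\delta^{-k}t^k$. Hence there are constants $C,C'$ such that

$$w_N(x)\le C(1+t^k)e^{-ct^k}\le C'e^{-|t|}\qquad\text{for all $N$ and all }x\in\Lambda_N\cap I.\tag{5}$$

As $x$ runs over $1+\frac2N\mathbb Z$, the point $t$ runs over a grid of mesh $\eta_N$, where $\eta_N\le2$ and $\eta_N\to0$. For $\tau\in\mathbb R$, let $t_N$ be the largest grid point not exceeding $\tau$, and let $x_N=m+N^{-1/k}t_N$. The left side of (3) equals

$$\int_{\mathbb R}A_N(x_N)\,e^{-q(x_N)t_N^k}\,\psi(t_N)\,d\tau,$$

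with the integrand read as $0$ when $x_N\notin I$.

For fixed $\tau$ we have $t_N\to\tau$ and $x_N\to m$. By (1), the integrand therefore tends to $(m(1-m))^{-1/2}e^{-a\tau^k/k!}\psi(\tau)$. By (5), its absolute value is at most $C'\|\psi\|_\infty e^{2-|\tau|}$. Dominated convergence gives (3). ∎

Divide (3) by its special case $\psi=1$. This shows that, conditionally on $S_N/N\in I$,

$$\frac{S_N-Nm}{N^{1-1/k}}\ \Rightarrow\ \text{the law with density proportional to }e^{-at^k/k!}.\tag{6}$$

For $k=2$ this law is $\mathcal N(0,1/a)$. In particular $S_N/N\Rightarrow\delta_m$ under the same conditioning. If $m$ is the only maximizer, the conditioning is vacuous.

If there are two maximizers $m_1<m_2$, both have $k=2$. Write $a_l=-f''(m_l)$. Comparing (3) with $\psi=1$ on the two intervals gives

$$\frac{S_N}N\Rightarrow\rho_1\delta_{m_1}+\rho_2\delta_{m_2},\qquad \rho_l\ \text{ proportional to }\ \big(a_l\,m_l(1-m_l)\big)^{-1/2}.\tag{7}$$

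These are the limit laws of Theorem 1. It remains to express them through $g$ and $\tilde p$.

### Step 4. The constants

The equation $u(x)=y$ reads $x^2=e^{2y}(1-x)$, whose positive root is $g(y)$. So $g=u^{-1}$. For $J=0$, (2) gives $m=g(h)$ and $1/a=1/u'(m)=g'(h)$. This proves (e).

Now let $J>0$, and put

$$z(x)=x-\frac{f'(x)}{2J}=\frac{u(x)-h+J}{2J}.$$

This is an increasing diffeomorphism from $(0,1)$ onto $\mathbb R$. From the definitions,

$$p^{(0)}(u(x))=-\frac{1-x}2-\frac12\log(1-x)=f(x)-xf'(x)+Jx^2 .$$

Subtracting $Jz(x)^2$ gives

$$\tilde p(z(x))=f(x)-\frac{f'(x)^2}{4J}.\tag{8}$$

Thus $\tilde p\circ z\le f$, with equality exactly at the stationary points of $f$, and these points are fixed by $z$. So $\tilde p$ and $f$ have the same maximum and the same maximizers. With Steps 2 and 3, this proves the description of $\gamma$ and part (a).

Finally, put $x=m+\varepsilon$ in (8) and let $\varepsilon\to0$.

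If $k=4$, then $f'(x)=O(\varepsilon^3)$. Hence $z(x)-m\sim\varepsilon$ and $\tilde p(z(x))-\tilde p(m)\sim-a\varepsilon^4/24$. So $\tilde p^{(4)}(m_c)=-a$, and (6) is (d).

If $k=2$, put $\kappa=1+a/(2J)=u'(m)/(2J)$. Since $f'(x)\sim-a\varepsilon$, we get $z(x)-m\sim\kappa\varepsilon$ and $\tilde p(z(x))-\tilde p(m)\sim-a\kappa\varepsilon^2/2$. So $\tilde p''(m)=-a/\kappa<0$. The two expressions for $\kappa$, together with (2), now give

$$-\frac1{\tilde p''(m)}-\frac1{2J}=\frac1a,\qquad -\tilde p''(m)\,(2-m)=4J\,a\,m(1-m).$$

The first identity turns (6) into (c), and the second turns (7) into (b). This completes the proof of Theorem 1. ∎

## 3. Two complements

### A local limit theorem

Keep the notation of Step 3, and let $\varphi$ be the probability density proportional to $e^{-at^k/k!}$.

**Corollary 3.** *For all $h\in\mathbb R$ and $J\ge0$,*

$$\max_{x\in\Lambda_N\cap I}\Big|\,\eta_N^{-1}\,\mathbb P\big(S_N=Nx\mid S_N/N\in I\big)-\varphi\big(N^{1/k}(x-m)\big)\Big|\longrightarrow0 .$$

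*Proof.* By (1) and (4), the difference $w_N(x)-(m(1-m))^{-1/2}e^{-at^k/k!}$ tends to $0$ uniformly for bounded $t$. By (5), it is $O(e^{-|t|})$ uniformly in $N$. So it tends to $0$ uniformly on $\Lambda_N\cap I$. Now divide by (3) with $\psi=1$. ∎

### The monomer phase has the larger weight

**Proposition 4.** *At every point of $\gamma$, $\;\rho_1<\rho_2$.*

*Proof.* Let $Q(x)=-2x(1-x)f''(x)=2-x-4Jx(1-x)$. By (7), $\rho_l$ is proportional to $Q(m_l)^{-1/2}$. Write $m_1=\mu-\ell$ and $m_2=\mu+\ell$. Then

$$Q(m_1)-Q(m_2)=2\ell\,(1+4J-8J\mu),$$

so we must show that $1+4J-8J\mu>0$.

Since $f(m_1)=f(m_2)$ and $f'$ vanishes at both points, $f''(x)$ and $xf''(x)$ both integrate to zero over $[m_1,m_2]$. Let $U$ and $V$ be the averages of $1/x$ and $1/(1-x)$ over this interval. By (2), the two conditions read

$$4J=2U+V,\qquad 4J\mu=1+V.\tag{9}$$

Put $\xi=\ell/\mu$ and $\zeta=\ell/(1-\mu)$, both in $(0,1)$. Expanding $1/x$ and $1/(1-x)$ in geometric series about $\mu$ and averaging gives

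$$\mu U=\sum_{n\ge0}\frac{\xi^{2n}}{2n+1},\qquad(1-\mu)V=\sum_{n\ge0}\frac{\zeta^{2n}}{2n+1}.$$

Set $e_n=2\xi^{2n}-\zeta^{2n}$. Using (9), we obtain

$$\sum_{n\ge1}\frac{e_n}{2n+1}=2\mu U-(1-\mu)V-1=0,\tag{10}$$

$$\sum_{n\ge1}\frac{e_n}{2n-1}=\ell^2\Big(\frac{2U}\mu-\frac V{1-\mu}\Big)=\frac{\ell^2\,(1+4J-8J\mu)}{\mu(1-\mu)}.\tag{11}$$

By (10), the numbers $e_n=\xi^{2n}\big(2-(\zeta/\xi)^{2n}\big)$, $n\ge1$, are neither all positive nor all negative. Hence $\zeta>\xi$, and there is $n_0\ge1$ such that $e_n\ge0$ for $n\le n_0$ and $e_n<0$ for $n>n_0$.

The sequence $\theta_n=(2n+1)/(2n-1)$ is strictly decreasing. Using (10) once more,

$$\sum_{n\ge1}\frac{e_n}{2n-1}=\sum_{n\ge1}(\theta_n-\theta_{n_0})\,\frac{e_n}{2n+1}>0,$$

because every term on the right is nonnegative and those with $n>n_0$ are positive. By (11), $1+4J-8J\mu>0$. ∎
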